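\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\EK}{\overline{\mathcal{E}}_K}
\newcommand{\EP}{\overline{\mathcal{E}}_P}
\newcommand{\av}[1]{\langle #1 \rangle}

\title{Equation of state of a small system with an arbitrary convex surface energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider an isolated ideal gas of $N$ particles in a vessel whose surface has $S$ degrees of freedom. Its equation of state is written as $P\overline{V}=2(N+\Delta)\EK$, where $\EK$ is the mean kinetic energy per degree of freedom. The surface term $\Delta$ is shown to obey an explicit inequality that contains neither the energy nor any elastic constant. It holds for every convex surface energy, including anharmonic and coupled springs and rigid stops. If the volume is linear in the surface coordinates, then in two or more dimensions $-0.14<\Delta<1.23$ for all $N\geq 2$ and all $S$. The inequality also covers closed vessels with all faces mobile. Both of its ends are asymptotically attained at every fixed ratio $S/N$. The values $\Delta=0$ of a rigid vessel and $\Delta=1$ of a loaded piston turn out not to be the extreme ones. For a harmonic surface we also obtain a closed relation between $\Delta$ and the excess surface energy, which was previously known to first order in the compliance.
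\end{abstract}

\section{Introduction}

The equation of state of a macroscopic gas does not depend on the vessel that holds it. In a small system this independence is lost \cite{Hill}. The walls take a noticeable part of the energy, the volume fluctuates, and the product of the mean pressure and the mean volume acquires a surface term. The elastic properties of a small capsule or cavity are rarely known in detail. It is therefore important to find what can be said about this term without knowing them.

The available results concern particular surfaces or systems in a thermostat. For a piston under a constant load, Hondou \cite{Hondou} showed that $N$ in the ideal gas law is replaced by $N+1$. Corrections of the same order arise in the theory of small isobaric ensembles \cite{Hatch}. Rings and membranes swollen by trapped particles were studied in \cite{HD1,HD2}. The closest work is that of Naplekov and Yanovsky \cite{NY}; see also \cite{NBY} on the distributions in a small composite system. In \cite{NY}, an isolated two-dimensional gas is held by a wall of $S$ identical independent harmonic elements, too stiff to reach the opposite wall. The pressure is found exactly as a ratio of hypergeometric functions. To first order in the inverse stiffness, the parameters of the vessel are then eliminated, with the result
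\begin{equation}\label{eq-NY}
P\overline{V}\approx 2N\EK+\frac{2S(2N+S)}{(N+S)(N-1)}\,(\EP-\EK).
\end{equation}
Here $\EK$ and $\EP$ are the mean kinetic and surface potential energies per degree of freedom.

In this paper we remove the restrictions to stiff, harmonic, identical and independent elements, and to two dimensions. We begin with a general harmonic surface and obtain the non-perturbative form of Eq.\ref{eq-NY}, which is Eq.\ref{eq-harm}. Then we pass to an arbitrary convex surface energy, for which the phase integrals cannot be calculated. Our main result, Eq.\ref{eq-main}, confines the equation of state of all such systems to an explicit narrow band. Its derivation uses the $L^2$ method developed for variance inequalities of the Brascamp--Lieb type \cite{BL,Nguyen,BGG,KM}. Finally, we construct a surface that asymptotically fills the whole band.

\section{Statistical description of the model}

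Let $N$ point particles of arbitrary masses move in a $d$-dimensional vessel. The shape of the vessel is set by the coordinates $X=(X_1,..,X_S)$, $S\geq1$, which have a constant mass matrix and a potential energy $U(X)$. They vary in an open region $\mathcal{G}$, whose boundary represents rigid stops. The gas occupies the volume $V(X)>0$. All collisions are elastic and the total energy is $E$. We denote
\begin{equation}
K(X)=E-U(X),\qquad \nu=\frac{dN+S}{2},
\end{equation}
so that $K$ is the total kinetic energy and $2\nu$ is the number of momenta. The accessible region $\mathcal{G}_E=\{X\in\mathcal{G}:K>0\}$ is assumed to be nonempty and bounded.

We call the surface \emph{convex of order $m$}, where $m$ is one of the numbers $1,..,d$, if
\begin{equation}\label{eq-class}
\mathcal{G}\ \text{is convex},\qquad U\ \text{is convex},\qquad W=V^{1/m}\ \text{is concave}.
\end{equation}
No smoothness is required. These conditions refer to the space of the coordinates $X$, and the vessel itself need not be a convex body.

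Any wall whose elements move along a fixed direction has a volume linear in $X$, so $m=1$. The vessel of \cite{NY}, of length $L$ and height $H$, is the case
\begin{equation}\label{eq-NYmodel}
d=2,\qquad V=\frac{H}{S}\sum_{j=1}^S(L-X_j),\qquad U=\frac{k}{2}\sum_{j=1}^S X_j^2,\qquad \mathcal{G}=\{X_j<L\}.
\end{equation}
It satisfies Eq.\ref{eq-class} at any amplitude $A=\sqrt{2E/k}$, including $A>L$. A pulsating sphere has $m=d$. So does a convex polyhedron whose faces all move parallel to themselves, by the Brunn--Minkowski inequality. Below we assume $N\geq m$ and $\nu>1$. The latter excludes only the case $d=N=S=1$.

All mean values are taken over the microcanonical measure $\delta(E-\mathcal{H})$, where $\mathcal{H}$ is the Hamiltonian. As in \cite{NY}, reading them as time averages requires ergodicity, which we do not study. The integration over the particle coordinates gives the factor $V^N$, and the integration over all momenta gives $K^{\nu-1}$ (see, for example, \cite{PHT}). The distribution of the surface coordinates is then
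\begin{equation}\label{eq-dist}
p(X)=\frac{V^NK^{\nu-1}}{M(N,\nu-1)},\qquad M(r,s)=\int_{\mathcal{G}_E}V^rK^s\,dX .
\end{equation}
A positive concave function on a bounded open convex region is bounded, and it exceeds a positive multiple of the distance to the boundary. Hence $M(r,s)$ is finite for $r\geq0$ and $s>-1$.

At a given $X$, the gas has the uniform concentration $N/V$, and each degree of freedom carries the mean kinetic energy $K/2\nu$. The momentum flux in the gas is therefore $NK/\nu V$. With a bar denoting the average over Eq.\ref{eq-dist}, we have
\begin{equation}\label{eq-P}
2\EK=\frac{\overline{K}}{\nu},\qquad P=\frac{N}{\nu}\,\overline{(K/V)} .
\end{equation}
This $P$ is the pressure on any stationary part of the wall that is always in contact with the gas. If $V$ is linear and the stops are not reached, the identity $\int\nabla(V^NK^\nu)\,dX=0$ gives
\begin{equation}\label{eq-balance}
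\overline{\nabla U}=P\,\nabla V .
\end{equation}
This is the balance of forces by which the pressure is defined in \cite{NY}.

We define the surface term $\Delta$ by
\begin{equation}\label{eq-eos}
P\overline{V}=2(N+\Delta)\,\EK .
\end{equation}
From Eq.\ref{eq-dist} and Eq.\ref{eq-P} follow two equivalent expressions for it:
\begin{equation}\label{eq-Delta}
N+\Delta=N\,\frac{M(N-1,\nu)\,M(N+1,\nu-1)}{M(N,\nu)\,M(N,\nu-1)},\qquad
\Delta=-\frac{N}{\overline{K}}\,\mathrm{Cov}\Big(\frac{K}{V},V\Big).
\end{equation}

\section{Surface with harmonic springs}

We start with the case in which the integrals can be calculated. Let $N\geq2$ and
\begin{equation}
V=V_0-\mathbf{a}\cdot X,\qquad U=\tfrac12\,X\cdot\hat{k}X ,
\end{equation}
where $\mathbf{a}\neq0$ and $\hat{k}$ is any positive definite stiffness matrix. In this section only, we assume that the stops are not reached, i.e. that the ellipsoid $U<E$ lies in $\mathcal{G}$. We introduce the compliance $\chi$ and the parameters
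\begin{equation}
\chi=\mathbf{a}\cdot\hat{k}^{-1}\mathbf{a},\qquad x=\frac{2\chi E}{V_0^2},\qquad c=\nu+\frac{S}{2},\qquad q=N+c .
\end{equation}
The positivity of the volume implies $x\leq1$. For the model of Eq.\ref{eq-NYmodel}, $c=N+S$ and $x=A^2/(SL^2)$.

A linear change of variables maps the ellipsoid to the unit ball, with $K=E(1-|y|^2)$ and $V=V_0(1+\sqrt{x}\,y_1)$. The integration of $K^\nu$ over $y_2,..,y_S$ leaves the weight $(1-y_1^2)^{c-1/2}$. Its normalized moment of order $2j$ is $(\frac12)_j/(c+1)_j$. The binomial expansion of $V^N$ then gives
\begin{equation}\label{eq-F}
M(N,\nu)=\mathit{const}\;V_0^NE^{c}F(x),\qquad
F(x)=\sum_{j}\binom{N}{2j}\frac{(\frac12)_j}{(c+1)_j}\,x^j .
\end{equation}
Here $F={}_2F_1(\frac{1-N}{2},-\frac N2;c+1;x)$ is the polynomial found in \cite{NY} for identical springs.

Let $h=2xF'/F$. According to Eq.\ref{eq-P}, the derivatives of $\ln M(N,\nu)$ with respect to $E$ and $V_0$ are $1/(2\EK)$ and $P/(2\EK)$. Together with Eq.\ref{eq-balance}, this gives
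\begin{equation}\label{eq-means}
\EK=\frac{E}{2c+h},\qquad PV_0=2(N-h)\EK,\qquad \overline{V}=V_0+\chi P .
\end{equation}
Since $E=2\nu\EK+S\EP$, where $\EP=\overline{U}/S$, we obtain
\begin{equation}\label{eq-hD}
h=\frac{S(\EP-\EK)}{\EK},\qquad \Delta=\frac{x(N-h)^2}{2c+h}-h .
\end{equation}
So $h$ is the excess energy of the surface in units of $\EK$. It remains to eliminate $x$.

With $\vartheta=2x\,d/dx$, the hypergeometric equation reads $\vartheta(\vartheta+2c)F=x(\vartheta-N)(\vartheta-N+1)F$. For $h=\vartheta F/F$ it becomes
\begin{equation}\label{eq-Ric}
(1-x)\,\vartheta h=x(N-h)(N-1-h)-h(2c+h)=\frac{2c+h}{N-h}\,\big[\Delta(N-1-h)-h\big].
\end{equation}
The quantity $\vartheta h$ is the variance of $2j$, with the terms of the sum in Eq.\ref{eq-F} taken as weights. It is positive for $x>0$. Hence $h$ grows monotonically from $0$ to its value at $x=1$, which by Eq.\ref{eq-Ric} is $N(N-1)/(2q-1)<N-1$. For $0<x<1$ the square bracket in Eq.\ref{eq-Ric} is positive, and therefore $\Delta>0$.

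Now we take $h$ as the independent variable and put
\begin{equation}
B(h)=\frac{qh}{\Delta},\qquad J(h)=q(N-1-h)-B .
\end{equation}
The square bracket equals $hJ/B$, so both $B$ and $J$ are positive for $0<x<1$. At small $x$ we have $h=\frac{N(N-1)}{2(c+1)}x+O(x^2)$. By Eq.\ref{eq-hD}, $B$ is then analytic at $h=0$, with the value $B_0=c(N-1)$. Solving Eq.\ref{eq-hD} for $x$, we find
\begin{equation}
\begin{gathered}
x=\frac{h(2c+h)(B+q)}{B(N-h)^2},\qquad
1-x=\frac{B(N^2-2qh)-qh(2c+h)}{B(N-h)^2},\\[4pt]
\frac{d\ln x}{dh}=\frac{2(Nc+qh)}{h(N-h)(2c+h)}-\frac{qB'}{B(B+q)} .
\end{gathered}
\end{equation}
We substitute these expressions into Eq.\ref{eq-Ric}, where $\vartheta h=2/(d\ln x/dh)$, and use the identity
\[
J(Nc+qh)-B(N^2-2qh)+qh(2c+h)=q(N-h)\big[B_0+(q-1)h-B\big].
\]
The result is the equation
\begin{equation}\label{eq-B}
\phi\,hB'=R,\qquad R=B_0+(q-1)h-B,\qquad \phi=\frac{(2c+h)J}{2B(B+q)}>0 .
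\end{equation}
At $h=0$ we have $J=N(N-1)$ and $B+q=N(c+1)$, so $\phi(0)=1/(c+1)$. The terms of first order in $h$ in Eq.\ref{eq-B} give the initial slope
\begin{equation}
B'(0)=B_1=(q-1)\,\frac{c+1}{c+2}.
\end{equation}

The function $B$ stays between two straight lines. Since $B_1<q-1$, $R$ is positive at small $h$. At its first zero with $x<1$, Eq.\ref{eq-B} would give $B'=0$ and so $R'=q-1>0$, which is impossible. Hence $R>0$, and this is the upper line.

It follows that $B'>0$, so $B>B_0$ and $J<N(N-1)-qh$. Because $2c>N$ and $q>N$, we have $(2c+h)[N(N-1)-qh]<2cN(N-1)$. Consequently $\phi<1/(c+1)$, and Eq.\ref{eq-B} gives $hB'>(c+1)R$. This inequality can be written as
\[
\frac{d}{dh}\Big[h^{c+1}(B-B_0-B_1h)\Big]>0 ,
\]
so $B>B_0+B_1h$, which is the lower line. The point $x=1$ is included by continuity. Returning to the mean energies, we obtain the equation of state
\begin{equation}\label{eq-harm}
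\boxed{\;
\begin{gathered}
P\overline{V}=2N\EK+\frac{2S(N+c)\,(\EP-\EK)}{c(N-1)+\omega\,S(N+c-1)\,(\EP-\EK)/\EK},\\[4pt]
1-\frac{1}{c+2}\leq\omega\leq1 .
\end{gathered}\;}
\end{equation}
The lower value of $\omega$ is approached at $x\to0$. The upper one is reached at $x=1$, where $J=0$ and $h=N(N-1)/(2q-1)$ give $R=0$.

Thus, setting $\omega=1$ gives the surface term with a relative error below $1/(c+2)$, for any coupling between the elements and without expansion in the compliance. Eq.\ref{eq-NY} corresponds to $c=N+S$ and $\omega=0$, so it always overestimates the surface term. For $S=1$ and $A=L$ it does so by a factor that tends to $3/2$ at large $N$.

\section{Fluctuations of volume and kinetic energy}

We now turn to an arbitrary convex surface of order $m$. By Eq.\ref{eq-Delta}, the surface term is set by the joint fluctuations of $V$ and $K$. In this section we show that convexity limits these fluctuations. We denote
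\begin{equation}
n=N+1,\qquad D=mn+\nu+S .
\end{equation}
Angular brackets will denote the average over an auxiliary distribution on $\mathcal{G}_E$, proportional to $V^{n}K^{\nu}=W^{mn}K^\nu$. Let
\begin{equation}
u=\frac{V^{-1}}{\av{V^{-1}}},\qquad w=\frac{K^{-1}}{\av{K^{-1}}},
\end{equation}
and let $C$ be the covariance matrix of $(u,w)$ in this distribution. It is finite, because $N\geq1$ and $\nu>1$. The first expression in Eq.\ref{eq-Delta} takes the form
\begin{equation}\label{eq-DC}
N+\Delta=N\frac{\av{u^2}}{\av{uw}}=N\,\frac{1+C_{11}}{1+C_{12}} .
\end{equation}
We will prove that for any real $\xi$ and $\eta$ the function $f=\xi(u-1)+\eta(w-1)$ satisfies
\begin{equation}\label{eq-var}
\av{f^2}\leq\frac{m}{n}\,\xi^2\av{u^2}+\frac{1}{\nu}\,\eta^2\av{w^2}-\frac{(m\xi+\eta)^2}{D}.
\end{equation}
For $m=1$ this is a local form of the Borell--Brascamp--Lieb concavity theorem. The argument below adapts the method of \cite{Nguyen,BGG,KM} to a product of two concave factors.

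Suppose first that the region is smooth, bounded and convex, and that $W$ and $K$ are smooth and positive up to its boundary. We write the weight as $e^{-\psi}$, with $\psi=-mn\ln W-\nu\ln K$, and put $\mathcal{L}g=\nabla^2g-\nabla\psi\cdot\nabla g$, where $\nabla^2$ is the Laplacian. Two known facts are needed (\cite{KM}, Theorem 1.1 and Section 2). First, since $\av{f}=0$, the equation $\mathcal{L}g=f$ has a solution with zero normal derivative on the boundary. Second, for this solution the generalized Reilly formula gives
\begin{equation}\label{eq-Reilly}
\av{(\mathcal{L}g)^2}\geq\Big\langle\sum_{i,j}(\partial_i\partial_jg)^2+\sum_{i,j}\partial_i\partial_j\psi\;\partial_ig\,\partial_jg\Big\rangle .
\end{equation}
The omitted term is a boundary integral of the second fundamental form, which is non-negative for a convex region.

Let us introduce
\[
\alpha=\frac{\nabla W\cdot\nabla g}{W},\qquad \beta=\frac{\nabla K\cdot\nabla g}{K},\qquad \gamma=\frac{\nabla^2g}{S}.
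\]
The first sum in Eq.\ref{eq-Reilly} is at least $S\gamma^2$, by the Cauchy--Schwarz inequality. The second is at least $mn\alpha^2+\nu\beta^2$, because $W$ and $K$ are concave. Further, integration by parts gives $\av{f^2}=-\av{\nabla f\cdot\nabla g}$, where $\nabla u=-mu\nabla W/W$ and $\nabla w=-w\nabla K/K$. Together with $\av{\mathcal{L}g}=0$, we have three relations:
\begin{equation}\label{eq-three}
\begin{gathered}
\av{mn\alpha^2+\nu\beta^2+S\gamma^2}\leq\av{f^2},\qquad
\av{m\xi u\alpha+\eta w\beta}=\av{f^2},\\
\av{mn\alpha+\nu\beta+S\gamma}=0 .
\end{gathered}
\end{equation}
For any constant $t$ they imply
\begin{equation}
\begin{aligned}
0&\leq\Big\langle mn\Big(\alpha-\frac{\xi u}{n}+t\Big)^2+\nu\Big(\beta-\frac{\eta w}{\nu}+t\Big)^2+S(\gamma+t)^2\Big\rangle\\
&\leq-\av{f^2}+\frac mn\,\xi^2\av{u^2}+\frac1\nu\,\eta^2\av{w^2}-2t(m\xi+\eta)+Dt^2 .
\end{aligned}
\end{equation}
The choice $t=(m\xi+\eta)/D$ gives Eq.\ref{eq-var}.

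In the general case, we exhaust $\mathcal{G}_E$ by an increasing sequence of smooth convex regions whose closures lie inside it. On each of them, convolution with a narrow non-negative smooth kernel approximates $W$ and $K$ uniformly by smooth positive concave functions. Eq.\ref{eq-var} contains no derivatives, so it holds on each region for $W$ and $K$ themselves. Its terms are built from integrals of $V^rK^s$, which converge monotonically to the finite values $M(r,s)$. Thus, Eq.\ref{eq-var} holds for every convex surface.

\section{The equation of state for a convex surface}

Let us put $\kappa_1=1-m/n$ and $\kappa_2=1-1/\nu$. Both numbers lie in $(0,1)$. Since $\av{u^2}=1+C_{11}$ and $\av{w^2}=1+C_{22}$, Eq.\ref{eq-var} is the following inequality between quadratic forms:
\begin{equation}\label{eq-matrix}
\begin{pmatrix}\kappa_1C_{11}&C_{12}\\ C_{12}&\kappa_2C_{22}\end{pmatrix}
\leq\frac1D\begin{pmatrix}\dfrac{m(\nu+S)}{n}&-m\\[6pt] -m&\dfrac{mn+S}{\nu}\end{pmatrix}.
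\end{equation}
In particular, the lower right entries obey the same inequality. We may therefore multiply both of them by $1/(\kappa_1\kappa_2)>1$ without violating Eq.\ref{eq-matrix}. After this, the left matrix has the same determinant as $C$ and a non-negative diagonal, so it is non-negative. We obtain $0\leq Y\leq G$, where
\begin{equation}
Y=\begin{pmatrix}\kappa_1C_{11}&C_{12}\\ C_{12}&C_{22}/\kappa_1\end{pmatrix},\qquad
G=\frac1D\begin{pmatrix}\dfrac{m(\nu+S)}{n}&-m\\[6pt] -m&\dfrac{n(mn+S)}{(n-m)(\nu-1)}\end{pmatrix}.
\end{equation}
The matrix $G$ is positive definite. On the other hand, Eq.\ref{eq-DC} can be written as
\begin{equation}
\Delta=NC_{11}-(N+\Delta)C_{12}=\mathrm{tr}(QY),\qquad
Q=\begin{pmatrix}N/\kappa_1&-\frac{N+\Delta}{2}\\[2pt] -\frac{N+\Delta}{2}&0\end{pmatrix}.
\end{equation}
Since $N+\Delta>0$, we have $\det Q<0$. So the matrix $G^{1/2}QG^{1/2}$ has eigenvalues $e_-<0<e_+$. In the basis of its eigenvectors, the diagonal entries $y_\pm$ of $G^{-1/2}YG^{-1/2}$ lie in $[0,1]$. Therefore $\Delta=e_-y_-+e_+y_+$ lies between $e_-$ and $e_+$, which means
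\begin{equation}\label{eq-char}
\Delta^2-\Delta\,\mathrm{tr}(QG)+\det Q\,\det G\leq0 .
\end{equation}
Here $\det Q=-(N+\Delta)^2/4$, and
\[
\mathrm{tr}(QG)=\frac{mN(\nu+S)}{(n-m)D}+\frac{m(N+\Delta)}{D},\qquad
\det G=\frac{m}{D^2}\left[\frac{(\nu+S)(mn+S)}{(n-m)(\nu-1)}-m\right].
\]
Dividing Eq.\ref{eq-char} by $1-m/D$, we arrive at the main result. \emph{For every convex surface of order $m$, at any energy, the surface term in Eq.\ref{eq-eos} satisfies}
\begin{equation}\label{eq-main}
\boxed{\;\Delta\,(\Delta-\Delta_*)\leq\varepsilon\,(N+\Delta)^2\;}
\end{equation}
\emph{with the constants}
\begin{equation}\label{eq-const}
\Delta_*=\frac{mN(n-m+\nu+S)}{(n-m)(D-m)},\qquad
\varepsilon=\frac{m}{4D(D-m)}\left[\frac{(\nu+S)(mn+S)}{(n-m)(\nu-1)}-m\right].
\end{equation}
They depend only on the integers $N$, $S$, $d$ and $m$. Our assumptions imply $n-m\geq1$ and $\nu-1\geq m/2$, so that $\varepsilon<\frac{m}{4(n-m)(\nu-1)}\leq\frac12$. Hence Eq.\ref{eq-main} always confines $\Delta$ to a finite interval.

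For $m=1$ the constants simplify to $\Delta_*=1$ and $\varepsilon=\frac{S+1}{4N(\nu-1)D}$. Let $\delta$ be the positive root of
\begin{equation}\label{eq-delta}
\delta(\delta+1)=N(N+1)\,\varepsilon=\frac{(N+1)(S+1)}{(dN+S-2)\big((d+2)N+3S+2\big)} .
\end{equation}
Since $\varepsilon<1$, we have $\delta<N$. In terms of $y=N(N+1)/(N+\Delta)$, Eq.\ref{eq-main} reads $(y-N)(y-N-1)\leq\delta(\delta+1)$. Its solution is
\begin{equation}\label{eq-band}
\frac{N(N+1)}{N+1+\delta}\;\leq\;\frac{P\overline{V}}{2\EK}\;\leq\;\frac{N(N+1)}{N-\delta}.
\end{equation}
In particular, $-\delta<\Delta\leq1+\delta\,\frac{N+1}{N-\delta}$.

The number $\delta$ is small for all $S$. Let $d\geq2$, $N\geq2$ and $s=S+1$. The denominator in Eq.\ref{eq-delta} is $(dN-3+s)((d+2)N-1+3s)$, and the Cauchy--Schwarz inequality gives
\begin{equation}
\delta(\delta+1)\leq\frac{N+1}{\big(\sqrt{3dN-9}+\sqrt{(d+2)N-1}\,\big)^2}.
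\end{equation}
The right side decreases with $N$ and $d$. At $d=2$ it gives $\delta<0.14$ for $N=2$ and $\delta<0.06$ for $N=10$. Hence, for $m=1$, $d\geq2$ and any $S$,
\begin{equation}\label{eq-numbers}
-0.14<\Delta<1.23\quad(N\geq2),\qquad\qquad -0.06<\Delta<1.07\quad(N\geq10).
\end{equation}

Thus, the whole surface contributes to $P\overline{V}$ at most about as much as one additional particle. This remains true when the surface has many more degrees of freedom than the gas and holds nearly all of the energy. In particular, Eq.\ref{eq-band} applies to the soft wall $A>L$ of the model of Eq.\ref{eq-NYmodel}, for which no equation of state was given in \cite{NY}.

\section{Surface with multiple layers}

Let us now show that Eq.\ref{eq-main} is asymptotically optimal. We fix $d$ and $m$, and let $N\to\infty$ with $S/N\to\sigma\in(0,\infty)$. Then $\nu/N\to\rho=(d+\sigma)/2$, and Eq.\ref{eq-main} turns into
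\begin{equation}\label{eq-limit}
\Delta\left(\Delta-\frac{m(1+\rho+\sigma)}{m+\rho+\sigma}\right)\leq\frac{m\sigma}{4\rho(m+\rho+\sigma)} .
\end{equation}
We denote the interval of its solutions by $[\Delta_-,\Delta_+]$.

Consider a wall made of $S$ thin loose layers, which collide with each other and with an outer stop:
\begin{equation}
\mathcal{G}=\{0<X_1<X_2<..<X_S<X_{max}\}.
\end{equation}
For $m=1$ the layers are parallel plates. For $m>1$ they are coaxial cylinders or concentric spheres. The gas is held by the first layer, so $V=X_1^m$ in suitable units. A constant force acts on this layer only, $U=\lambda(X_1-1)$. Such a surface is convex of order $m$. We choose
\begin{equation}
E=1,\qquad \lambda<\frac{m}{\rho},\qquad X_{max}=1+\frac1\mu,\qquad \mu=\frac{m-\rho\lambda}{\sigma}>0 .
\end{equation}
The integration of Eq.\ref{eq-dist} over the outer layers gives
\begin{equation}\label{eq-layers}
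p(X_1)=\mathit{const}\;X_1^{mN}\,\big[1-\lambda(X_1-1)\big]^{\nu-1}\big[1-\mu(X_1-1)\big]^{S-1}.
\end{equation}
Up to a constant, $N^{-1}\ln p$ is a concave function that converges near $X_1=1$ together with its derivatives. The first derivative of the limit at this point is $m-\rho\lambda-\sigma\mu=0$, and the second is $-(m+\rho\lambda^2+\sigma\mu^2)$.

The Laplace method therefore applies. The variable $\sqrt{N}(X_1-\overline{X_1})$ tends, with all its moments, to a Gaussian one of variance $(m+\rho\lambda^2+\sigma\mu^2)^{-1}$. By concavity, the contribution from outside any fixed neighbourhood of $X_1=1$ is exponentially small. The factor $1/V$ does not change this, since it only lowers the exponent $mN$ by $m$. At $X_1=1$ we have $K=1$, $V'=m$ and $(K/V)'=-(m+\lambda)$. The second expression in Eq.\ref{eq-Delta} then gives
\begin{equation}\label{eq-Phi}
\Delta\;\to\;\Phi(\lambda)=\frac{m(m+\lambda)}{m+\rho\lambda^2+(m-\rho\lambda)^2/\sigma}.
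\end{equation}

For $\Delta\neq0$, the equation $\Phi(\lambda)=\Delta$ is quadratic in $\lambda$. Its discriminant is
\[
m^2+\frac{4m^2\rho(1+\rho+\sigma)}{\sigma}\,\Delta-\frac{4m\rho(m+\rho+\sigma)}{\sigma}\,\Delta^2 ,
\]
and it is non-negative exactly when Eq.\ref{eq-limit} holds. So the range of $\Phi$ on the real axis is $[\Delta_-,\Delta_+]$.

It remains to check that the restriction $\lambda<m/\rho$ does not reduce this range. The function $\Phi$ has two critical points, a minimum at $\lambda<-m$ and a maximum at $\lambda>-m$. At $\lambda=m/\rho$ we have
\[
\frac{\Phi'}{\Phi}=\frac{1}{m+\lambda}-\frac{2}{1+\lambda}<0 ,
\]
so both critical points lie to the left of $m/\rho$. \emph{Every value allowed by Eq.\ref{eq-limit}, including both ends, is therefore the limit of $\Delta$ for some layered wall.}

For $m=1$ the ends are
\begin{equation}\label{eq-ends}
\Delta_\pm=\frac12\pm\sqrt{\frac14+\frac{\sigma}{(d+\sigma)(d+2+3\sigma)}} .
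\end{equation}
The interval is widest at $\sigma=\sqrt{d(d+2)/3}$. In two dimensions its ends are then $\frac12\pm\frac12(2\sqrt2-\sqrt3)$, or approximately $-0.048$ and $1.048$.

The surface term also leaves the interval $[0,1]$ at every finite $N$. Take two plates, with $V=X_1$, $K=1-X_1$ and $X_{max}=1/\zeta$, where $0<\zeta<1$. The outer plate gives the weight $1-\zeta X_1$, so
\[
M(r,s)=\mathit{const}\;\frac{\Gamma(r+1)\Gamma(s+1)}{\Gamma(r+s+2)}\left(1-\frac{\zeta(r+1)}{r+s+2}\right).
\]
Substitution into Eq.\ref{eq-Delta} gives the exact value
\begin{equation}\label{eq-two}
\Delta=1+\frac{(N+1)\,\zeta(1-\zeta)}{b(b+1)}>1,\qquad b=\nu+(1-\zeta)(N+1).
\end{equation}
At $\zeta\to0$ we recover the value $\Delta=1$ of a loaded piston. For the opposite sign, let the force press the plates outward against the stop, so that $K=X_1-X_0$ with $0<X_0<X_{max}$. Then $K/V$ strictly increases with $V$. The covariance in Eq.\ref{eq-Delta} is positive, and $\Delta<0$.

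Thus, the increase of pressure by the surface, found to first order in \cite{NY}, holds without approximation for harmonic springs that do not reach the stops. It does not hold for all convex surfaces.

\section{Discussion}

The surface term has a simple mechanical meaning. Let $\nu>2$, and apply a small external pressure $P_e\geq0$, i.e. replace $U$ by $U+P_eV$. The integral $\Omega=M(N,\nu)$ is proportional to the phase volume enclosed by the energy surface. We mark the derivatives with respect to $E$ and $P_e$ by the subscripts $E$ and $e$. From Eq.\ref{eq-dist} and Eq.\ref{eq-P},
\[
\Omega_e=-\overline{V}\Omega_E,\qquad (P\Omega_E)_e=-N\Omega_E,\qquad \Omega\Delta=-P\Omega_e-N\Omega .
\]
Differentiating the last relation and using the first two, we find $(\Omega\Delta)_E=\Omega_E(P_e^{\,\prime}+\overline{V}P_E)$, where $P_e^{\,\prime}$ stands for $\partial P/\partial P_e$ at fixed $E$. The bracket is the derivative of $P$ at fixed $\Omega$. By Eq.\ref{eq-main}, $\Omega\Delta$ tends to zero at the lowest energy. Therefore
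\begin{equation}
\Delta=\frac1\Omega\int_0^\Omega\left(\frac{\partial P}{\partial P_e}\right)_{\Omega'}d\Omega' .
\end{equation}
So $\Delta$ is the fraction of an adiabatically applied pressure that the surface passes on to the gas, averaged over all lower energies. A rigid wall passes none of it, and a free piston passes all of it.

For a linear volume, the values outside $[0,1]$ are an effect of isolation. In a thermostat, $N+\Delta=N\,\overline{V}\;\overline{V^{-1}}$, and the volume has the density $V^N\varphi(V)$ with a log-concave $\varphi$ \cite{BL}. The Cauchy--Schwarz inequality gives $\Delta\geq0$. The classical log-concavity of $\int_0^\infty V^r\varphi\,dV/\Gamma(r+1)$ in $r$ \cite{Borell} gives $\Delta\leq1$. In an isolated system the kinetic energy is correlated with the volume, and this correlation produces the right side of Eq.\ref{eq-main}.

The convexity of $U$ cannot be dropped. Take $S=1$ and $V=X$. Let $U$ have two narrow wells, joined by a plateau on which $K$ is positive but arbitrarily small. The distribution then concentrates at two points, whose probabilities can be set at will by the widths of the wells. For the points $(V,K)=(1,1)$ and $(s,1)$ with equal probabilities, $1+\Delta/N=(1+s)^2/(4s)$. For the points $(1,1)$ and $(s,s^2)$ with probabilities $s$ and $1-s$, $1+\Delta/N\leq4s$. At small $s$, the ratio $P\overline{V}/(2N\EK)$ is thus arbitrarily large in the first case and arbitrarily small in the second.

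Our results concern an ideal gas, and the finite size of particles is not taken into account. Eq.\ref{eq-main} is proved for finite $N$ and $S$, but its optimality is shown only asymptotically. The exact extreme values of $\Delta$ at given finite $N$ and $S$ remain to be found.

\section{Conclusion}

We have obtained the equation of state of an isolated finite ideal gas in the form of a two-sided bound, valid for every convex surface at every energy. The bound depends only on the numbers of particles and surface degrees of freedom, the dimension of space and the order of the surface. For a volume linear in the surface coordinates, it fixes $P\overline{V}/2\EK$ to within about one unit, however many degrees of freedom the surface has. A wall of loose layers asymptotically attains every allowed value. At any finite $N$, such a wall can give a surface term below that of a rigid vessel or above that of a loaded piston.

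For a harmonic surface that does not reach the stops, the surface term is a rational function of the excess surface energy, up to a relative error below $1/(c+2)$, where $c=dN/2+S$. This holds for any stiffness matrix and contains the known first-order equation of state as its stiff limit.

\end{document}
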